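\documentclass[reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cc}{\mathsf{c}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Asymptotics of CUE Derivative Moments Uniformly in the Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For fixed exponents $s$ and $h$, the joint moments of the characteristic polynomial of an $N\times N$ CUE matrix and its derivative grow like $N^{s^2+2h}$, and Bothner and Wei expressed the leading coefficient through a $\sigma$-Painlev\'e III$'$ function. We remove the assumption that the exponents are fixed. A single formula, consisting of the same coefficient and explicit factors, is shown to hold with relative error $\OO(1/(N(N+2s)))$ for every $N\geq3$ and all real exponents for which the moment is finite. The implied constant is absolute. Complex $h$ with bounded imaginary part is also covered. As a consequence, Hughes' asymptotic formula holds for varying exponents if and only if $s=o(N^{1/3})$. The proof uses the Bures--Hall ensemble, a large-parameter analysis of a $\sigma$-Painlev\'e V function, and a comparison of consecutive matrix sizes.
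\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many averages over the classical random matrix ensembles are $\tau$-functions of Painlev\'e equations, see for instance \cite{FW}. The differential equation gives access to such an average at non-integer parameter values, where combinatorial formul\ae\ are not available. In this paper we use it to study joint moments in the Circular Unitary Ensemble (CUE) whose exponents depend on the matrix size in an arbitrary way.\smallskip

Let $\mu_N$ be the Haar probability measure on $\mathbb{U}(N)$. For $U\in\mathbb{U}(N)$ with eigenangles $\theta_j\in[0,2\pi)$, the real form of the characteristic polynomial is $V_U(\theta):=\prod_{j=1}^N2\sin\frac12(\theta_j-\theta)$. The joint moments are
\begin{equation}\label{FN}
F_N(s,h):=\int_{\mathbb{U}(N)}|V_U(0)|^{2(s-h)}|V_U'(0)|^{2h}\,\d\mu_N(U).
\end{equation}
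We call $(s,h)\in\mathbb{R}\times\mathbb{C}$ \emph{admissible} if $-\frac12<\Re h<s+\frac12$. This is the range of absolute convergence of \eqref{FN}, and it allows any $s>-1$. Motivated by the joint moments of Hardy's function, Hughes \cite{Hu} conjectured that
\begin{equation}\label{Hughes}
F_N(s,h)\sim F(s,h)N^{s^2+2h},\qquad N\to\infty.
\end{equation}
For $h=0$, Keating and Snaith \cite{KS} had found, with $G$ the Barnes function,
\begin{equation}\label{KS}
F_N(s,0)=\cc(s)\,\GG_N(s),\qquad \cc(s):=\frac{G^2(1+s)}{G(1+2s)},\qquad \GG_N(s):=\frac{G(N+1)G(N+2s+1)}{G^2(N+s+1)}.
\end{equation}

\subsection{Earlier work on $F_N(s,h)$}
Integer exponents were treated in \cite{Hu,CRS,De} and connected with Painlev\'e equations in \cite{FW2,Bai,Bas}. Winn \cite{W} dealt with integer $s$ and half-integer $h$. Assiotis, Keating and Warren \cite{AKW} proved \eqref{Hughes} for real $s>-\frac12$ and $0\le h<s+\frac12$ by means of the Hua--Pickrell measures, and the limiting random variable was linked to Painlev\'e III$'$ in \cite{ABGS}. Bothner and Wei \cite[Theorem 1.1]{BW} then proved \eqref{Hughes} for $s>-\frac12$ and $0\leq\Re h<s+\frac12$, with
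\begin{equation}\label{BW}
F(s,h)=\cc(s)\times\begin{cases}(-1)^h\phi^{(2h)}(0),&h\in\mathbb{Z}_{\geq0},\smallskip\\
\displaystyle-\frac2\pi\sin(\pi h)\Gamma(2h-2M)\int_0^\infty\phi^{(2M+1)}(t)\frac{\d t}{t^{2h-2M}},&M<\Re h<M+1,\ M\in\mathbb{Z}_{\geq0}.\end{cases}
\end{equation}
Here $\phi(t)=\exp\int_0^tv(z;s)\frac{\d z}{z}$, and $v$ is a distinguished solution of the $\sigma$-Painlev\'e III$'$ equation $(zv'')^2=(4v'^2-1)(v+s^2-zv')+s^2$. Later work concerns the circular Jacobi ensemble \cite{BW2}, the orthogonal and symplectic groups \cite{ABKSW}, a Toda equation in $s$ \cite{DSW}, and exact formul\ae\ for integer exponents \cite{Sn}.

In all of these large-$N$ results the exponents are fixed. For $h=0$, growing $s$ can be handled through \eqref{KS}, and this is the basis of the large deviation theory of $\ln|V_U(0)|$ in \cite{HKO2,MN}. For general $h$ no such product formula is known.

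\subsection{$F_N(s,h)$ for arbitrary admissible exponents}
Throughout we write
\[
L=L_N:=N(N+2s).
\]
With principal branches and $\ell(x):=-\ln(1-x)-x-\frac12x^2$, put
\begin{equation}\label{A}
A(h;\epsilon):=\e^h(1-2\epsilon h)^{\frac1{2\epsilon}-h-\frac12}(1-4\epsilon h)^{\frac12}\exp\left[\frac{\ell(4\epsilon h)}{8\epsilon^2(1+s^2)}\right],\qquad A_N(s,h):=A(h;1/L).
\end{equation}
The singularity at $\epsilon=0$ is removable, with $A(h;0)=1$. We also need
\begin{equation}\label{R}
R_N(s):=\frac{\cc(s+1)}{\pi}\left(\frac{\Gamma(N+2s+1)}{\Gamma(N)\,L^{s+\frac12}A_N(s,s+\frac12)}-1\right).
\end{equation}

\begin{theo}\label{main}
The limit $F(s,h)=\lim_{N\to\infty}N^{-s^2-2h}F_N(s,h)$ exists for every admissible pair. For each $H\geq0$ there is a constant $C_H$ such that, for all $N\geq3$ and all admissible $(s,h)$ with $|\Im h|\leq H$,
\begin{equation}\label{maineq}
\left|F_N(s,h)-\GG_N(s)L^hA_N(s,h)\left(F(s,h)+\frac{R_N(s)}{2s+1-2h}\right)\right|\leq\frac{C_H}{N(N+2s)}\,F_N(s,\Re h).
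\end{equation}
Moreover, there is $c_H>0$ such that \eqref{maineq} also holds with $R_N(s)$ replaced by $0$ whenever $|2s+1-2h|\geq\e^{-c_Hs}$.
\end{theo}

For real exponents, \eqref{maineq} is an asymptotic formula as soon as $N+s\to\infty$, with no relation imposed between $N$, $s$ and $h$. Its only non-explicit ingredient is $F(s,h)$, which does not depend on $N$. For large $s$ this ingredient becomes explicit as well.

\begin{theo}\label{larges}
As $s\to\infty$, uniformly for $-\frac12<h<s+\frac12$,
\[
F(s,h)=\cc(s)\,\frac{\Gamma(h+\frac12)}{\sqrt\pi\,(8s^2)^h}\,\e^{h^2/s^2}\Big(1+\OO\big(s^{-1}\big)\Big)+\frac{\cc(s+1)}{\pi(2s+1-2h)}.
\]
\end{theo}

Theorem \ref{main} determines exactly how far \eqref{Hughes} extends.

\begin{cor}\label{range}
As $N\to\infty$, uniformly over real admissible pairs with $s\leq\sqrt N$,
\begin{equation}\label{window}
F_N(s,h)=F(s,h)(N+s)^{s^2+2h}\exp\left[-\frac{s^4}{12N^2}\right]\left(1+\OO\left(\frac{(s+2)^3}{N^2}\right)\right).
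\end{equation}
For an arbitrary sequence $(s_N,h_N)$ of real admissible pairs, \eqref{Hughes} holds if and only if $s_N=o(N^{1/3})$.
\end{cor}

\subsubsection{Comparison with previous results}
For fixed exponents, \eqref{window} gives the asymptotics of \cite{AKW,BW} with an error term of order $N^{-2}$ after the shift $N\mapsto N+s$, and it includes $\Re h<0$. The evaluation \eqref{BW} of the limit is due to \cite{BW}; we neither reprove nor use it. The main point here is uniformity, which brings out two effects that fixed exponents do not show. The factor $A_N$ departs from $1$ when $h^2$ is comparable to $L$. The term $R_N$ cannot be dropped near the boundary $h=s+\frac12$: if $s^3/N^2\to t$, then the quotient in \eqref{R} tends to $\e^{2t/3}$, by \eqref{expand} below. We do not treat complex $s$ or unbounded $\Im h$. For the excluded sizes $N=1,2$ the integral \eqref{bures} is a product of Gamma functions.

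\subsection{Outline of the approach}
Set $\alpha:=s+\frac12$, $\varsigma:=s+2$, $h_*:=\Re h$ and
\[
f_N(h):=\frac{F_N(s,h)}{\GG_N(s)L^h}.
\]
In Section \ref{prelim} we write $F_N(s,h)$ as a moment of the trace of the inverse of a Bures--Hall matrix. In particular $f_N(h)/\Gamma(h+\frac12)$ extends holomorphically to $h_*<\alpha$, and this extension is understood below. Theorem \ref{main} comes from matching two estimates.

\subsubsection{Large $N$-asymptotics}
The first compares consecutive sizes, with polynomial dependence on $s$.

\begin{prop}\label{step}
There is $n_0=n_0(H)$ such that, for $n\geq\max\{n_0,\varsigma^8\}$ and admissible $(s,h)$ with $|\Im h|\leq H$,
\begin{equation}\label{stepeq}
f_{n-1}(h)-f_n(h)=\frac{h}{3n^3}\left[(4s^2+1-2h)f_n(h)-\frac{2h-1}{4}f_n(h-1)\right]+\OO\big(\varsigma^8n^{-4}f_n(h_*)\big).
\end{equation}
The limit $F(s,h)$ exists, it is positive for real $h$, and in the same range
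\begin{equation}\label{crude}
f_n(h)=F(s,h)+\OO\big(\varsigma^3n^{-2}F(s,h_*)\big).
\end{equation}
\end{prop}

\subsubsection{Large $s$-asymptotics}
The second is uniform in $N$, but contains an error that does not decay with $N$. For $s>\frac12$ define
\begin{equation}\label{gamma}
\gamma(h):=\cc(s)\frac{\Gamma(h+\frac12)}{\sqrt\pi\,(8s^2-2)^h},\qquad M_N(h):=\frac{f_N(h)}{\gamma(h)},\qquad\rho_N:=\lim_{h\uparrow\alpha}\frac{(\alpha-h)M_N(h)}{A_N(s,h)}.
\end{equation}

\begin{prop}\label{big}
There are $s_0,c>0$, depending only on $H$, and for each $s\geq s_0$ an entire function $\MM(h)$ independent of $N$, with the following property. For $N\geq3$, $-\frac32\leq h_*<\alpha$ and $|\Im h|\leq H$,
\begin{equation}\label{bigeq}
\frac{M_N(h)}{A_N(s,h)}=\MM(h)+\frac{\rho_N}{\alpha-h}+\OO\big(L^{-1}+\e^{-cs}\big),\qquad\rho_N=\OO(\e^{-cs}),\qquad\MM(h)=\e^{h^2/s^2}+\OO\big(s^{-1}\big).
\end{equation}
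\end{prop}

The two propositions are proved in Sections \ref{secN} and \ref{secs}, and they are combined in Section \ref{secproof}.\bigskip

\textbf{Notation}. We fix $H\geq0$. The constants $C,c>0$, and those implied by $\OO$ and $\asymp$, depend at most on $H$ unless stated otherwise. They may change from line to line. The Euclidean norm is written $\|\cdot\|$.

\section{Preliminary results}\label{prelim}

\subsection{Hua--Pickrell measures}
On the space $\mathbf{H}(N)$ of $N\times N$ Hermitian matrices consider
\[
\mm_N(\d X):=C_N\,4^{sN}\GG_N(s)^{-1}\det(1+X^2)^{-s-N}\,\d X,
\]
where $C_N$ is independent of $s$ and makes $\mm_N$ a probability measure at $s=0$. Denote the eigenvalues of $X$ by $x_j$, and put $T:=\sum_jx_j$ and $p_k:=\sum_jx_j^k$. The substitution $x_j=\cot\frac12\theta_j$ gives, as in \cite{W,AKW},
\begin{equation}\label{HP}
F_N(s,h)=4^{-h}\GG_N(s)\int|T|^{2h}\,\d\mm_N.
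\end{equation}
For $s>-\frac12$ the total mass of $\mm_N$ is $\cc(s)$. At $s=0$ the variable $T/N$ has the standard Cauchy law, see \cite[Section 2]{BW}, so that $F_N(0,h)=(N/2)^{2h}/\cos(\pi h)$.

\begin{lem}\label{consistent}
For $s>-1$ and $n\geq3$, deleting the last row and column maps $\mm_n$ to $\mm_{n-1}$.
\end{lem}
\begin{proof}
For $s>-\frac12$ this is \cite[Proposition 3.1]{BO}. It evaluates the integral of $\det(1+X^2)^{-s-n}$ over the last row and column as an entire function of $s$ times $\GG_n(s)/\GG_{n-1}(s)=\Gamma(n)\Gamma(n+2s)/\Gamma^2(n+s)$. This is holomorphic for $\Re s>-1$. The integral is the Laplace transform in $s$ of a positive measure. By Landau's theorem it converges, and the evaluation persists, for $s>-1$.
\end{proof}

The eigenvalue density of $\mm_N$ is proportional to $\prod_{i<j}(x_i-x_j)^2\prod_j(1+x_j^2)^{-s-N}$. With respect to it, the vector fields
\begin{equation}\label{fields}
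\partial:=\sum_j(1+x_j^2)\frac{\partial}{\partial x_j}\qquad\text{and}\qquad\sum_jx_j(1+x_j^2)\frac{\partial}{\partial x_j}
\end{equation}
have divergences $-2sT$ and $N^2+T^2-2sp_2$. Hence, if $\varphi\in C^1(\mathbb{R})$ and $\varphi'$ have polynomial growth and $s$ is large enough,
\begin{equation}\label{ward}
\begin{split}
\int\varphi'(T)(N+p_2)\,\d\mm_N&=2s\int T\varphi(T)\,\d\mm_N,\\
\int\varphi'(T)(T+p_3)\,\d\mm_N&=\int\varphi(T)(2sp_2-N^2-T^2)\,\d\mm_N.
\end{split}
\end{equation}
Reductions of power sums to $T$ of this kind also appear in \cite{AGKW}. The choices $\varphi=T$ in the first line and $\varphi=1$ in the second give $\int T^2\d\mm_N=\cc(s)L/(4s^2-1)$.

\subsection{The Bures--Hall ensemble}
For $y\in\mathbb{R}_+^N$ put
\[
W:=\sum_{j=1}^N\frac1{y_j},\qquad\mathcal{B}(y):=\prod_{i<j}\frac{(y_i-y_j)^2}{y_i+y_j}.
\]
The next computation is closely related to the matrix model for the Bures--Hall ensemble in \cite{OSZ,FK}.

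\begin{prop}\label{buresprop}
For admissible $(s,h)$, with $C_N'>0$ depending only on $N$,
\begin{equation}\label{bures}
F_N(s,h)=C_N'\frac{4^{sN-h}\,\Gamma(h+\frac12)}{\prod_{j=1}^N\Gamma(s+j)}\int_{\mathbb{R}_+^N}W^h\,\mathcal{B}(y)\prod_{j=1}^Ny_j^{s-\frac12}\e^{-y_j}\,\d y_j.
\end{equation}
For $s>-\frac12$, let $y$ have density proportional to $\mathcal{B}(y)\prod_jy_j^{s-1/2}\e^{-y_j}$. Then the law of $T$ under $\mm_N/\cc(s)$ is that of $\sqrt{W/2}$ times an independent standard Gaussian.
\end{prop}
\begin{proof}
For $s>-1$ the complex Wishart integral reads
\[
\int_{Y>0}\e^{-\operatorname{Tr}Y(1+X^2)}(\det Y)^s\,\d Y=\pi^{N(N-1)/2}\prod_{j=1}^N\Gamma(s+j)\,\det(1+X^2)^{-s-N}.
\]
Insert it in \eqref{HP} and diagonalise $Y$, which produces the factor $\prod_{i<j}(y_i-y_j)^2$. Now $\operatorname{Tr}YX^2=\sum_jy_jX_{jj}^2+\sum_{i<j}(y_i+y_j)|X_{ij}|^2$. The $X$-integral is therefore Gaussian, its mass is proportional to $\prod_jy_j^{-1/2}\prod_{i<j}(y_i+y_j)^{-1}$, and $T$ has variance $W/2$. Both claims follow.
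\end{proof}

On the chamber $y_1<\dots<y_N$ we have $1\leq y_1W\leq N$ and $\mathcal{B}(y)\leq\prod_jy_j^{j-1}$. The integrand of \eqref{bures} is thus bounded there by
\begin{equation}\label{major}
N^{|h_*|}\,y_1^{\alpha-h_*-1}\e^{-y_1}\prod_{j=2}^Ny_j^{s+j-\frac32}\e^{-y_j}.
\end{equation}
It follows that $F_N(s,h)/\Gamma(h+\frac12)$ extends holomorphically to $\Re s>-1$, $\Re(s-h)>-\frac12$. For large $s$ we have $\E W=2L/(4s^2-1)$, and \eqref{gamma} becomes
\begin{equation}\label{MN}
M_N(h)=\E\big[\widehat W^h\big],\qquad\widehat W:=W/\E W.
\end{equation}

\begin{lem}\label{boundary}
Let $N\geq2$. For real admissible pairs with $s\leq s_1$, and with constants depending on $N$ and $s_1$,
\begin{equation}\label{order}
F_N(s,h)\asymp\frac1{h+\frac12}+\frac1{\alpha-h}.
\end{equation}
Moreover, for every $s>-1$,
\begin{equation}\label{residue}
\lim_{h\uparrow\alpha}(\alpha-h)F_N(s,h)=\frac{F_{N-1}(s+1,0)}{2\pi}=\GG_N(s)\frac{\cc(s+1)}{2\pi}\frac{\Gamma(N+2s+1)}{\Gamma(N)}.
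\end{equation}
\end{lem}
\begin{proof}
The integral in \eqref{bures} is $\asymp1/(\alpha-h)$. The upper bound follows from \eqref{major}, and the lower bound from the region where $y_1\in(0,1)$ and $y_j\in(2j,2j+1)$ for $j\geq2$. The prefactor is $\asymp(s+1)/(h+\frac12)$, and $s+1=(h+\frac12)+(\alpha-h)$. This proves \eqref{order}.

As $h\uparrow\alpha$, the measure $(\alpha-h)y_1^{\alpha-h-1}\d y_1$ on $(0,y_2)$ tends to the unit mass at $0$. By \eqref{major} and dominated convergence, $\alpha-h$ times the integral in \eqref{bures} tends to $N$ times the same integral with $(N,s,h)$ replaced by $(N-1,s+1,0)$. Comparing prefactors, the limit in \eqref{residue} is $F_{N-1}(s+1,0)$ times a constant independent of $s$. At $s=0$ the limit is $N/(2\pi)$ and $F_{N-1}(1,0)=N$, which fixes the constant.
\end{proof}

Up to normalisation, \eqref{residue} is the discrete moment computed in \cite{HKO1}. In the notation \eqref{R}, \eqref{gamma} it says
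\begin{equation}\label{rho}
\gamma(\alpha)\rho_N=\frac{\cc(s+1)}{2\pi}+\frac{R_N(s)}2>0.
\end{equation}

\subsection{The explicit factors}
Let $N\geq3$, $-2\leq h_*\leq s+1$ and $|\Im h|\leq H+1$. Then $L\geq3\varsigma$ and $\Re(4h/L)\leq\frac23$. Differentiation of \eqref{A} gives $\frac{\d}{\d h}\ln A_N=-\ln(1-2h/L)+\OO(L^{-1})$. The first term is bounded, and for real $h$ it has the sign of $h$. As $A_N(s,0)=1$, we get
\begin{equation}\label{Abound}
|A_N(s,h)|\asymp A_N(s,h_*)\geq c.
\end{equation}
If also $\varsigma\leq N/2$, then Taylor's and Stirling's formul\ae\ give
\begin{equation}\label{expand}
\begin{split}
\ln A_N(s,h)&=\frac1{N^2}\left(h(h-1)+\frac{8h^3}{3(1+s^2)}\right)+\OO\left(\frac{\varsigma^3}{N^3}\right),\\
\ln\frac{\Gamma(N+2s+1)}{\Gamma(N)L^\alpha}&=\frac1{N^2}\left(\alpha s^2-\frac{\alpha^3}3+\frac\alpha{12}\right)+\OO\left(\frac{\varsigma^4}{N^3}\right).
\end{split}
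\end{equation}
Finally, $(\ln G)''(1+x)=\ln x+\OO(x^{-2})$ for $x\geq1$. Hence, for all $N\geq3$ and $s>-1$,
\begin{equation}\label{Gexp}
\ln\GG_N(s)=\int_0^s\!\!\int_0^s\ln(N+x+x')\,\d x\,\d x'+\OO\big(s^2N^{-2}\big).
\end{equation}

\section{Large $N$-asymptotics of $f_N(h)$}\label{secN}

In this section $(s,h)$ is admissible, $|\Im h|\leq H$, $p:=2h$, and $n\geq\varsigma^8$ is large. We abbreviate
\[
m_n:=\int|T|^p\,\d\mm_n,\qquad m_*:=\int|T|^{\Re p}\,\d\mm_n,\qquad\widetilde m:=p(p-1)\,4^{h-1}\frac{F_n(s,h-1)}{\GG_n(s)}.
\]
As in \cite{AKW}, we start from the consistency of the measures $\mm_n$. By unitary invariance $X_{nn}=\sum_jw_jx_j$, where $w$ is uniform on the simplex $\{w_j\geq0,\ \sum_jw_j=1\}$ and independent of the eigenvalues. Let $\E$ denote the average over $w$. Lemma \ref{consistent} gives
\begin{equation}\label{corner}
\Big(\frac n{n-1}\Big)^pm_{n-1}=\E\int|T+D|^p\,\d\mm_n,\qquad D:=\sum_j\eta_jx_j,\qquad\eta_j:=\frac{1-nw_j}{n-1}.
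\end{equation}
Note that $\sum_j\eta_j=0$ and $\|\eta\|\leq2$. For $\xi\in\mathbb{R}^n$ let $\bar\xi$ be $\xi$ with the mean of its entries subtracted. The Dirichlet integral shows that
\begin{equation}\label{dirichlet}
\E(\eta\cdot\xi)^k=\Big(\frac{-n}{n-1}\Big)^k\frac{k!\,\mathsf{h}_k(\bar\xi)}{n(n+1)\cdots(n+k-1)},\qquad\text{whence}\qquad\E|\eta\cdot\xi|^k\leq C_kn^{-k}\|\xi\|^k.
\end{equation}
Here $\mathsf{h}_k$ is the complete symmetric polynomial. For the bound, expand $\mathsf{h}_k(\bar\xi)$ in power sums, the first of which vanishes, and use H\"older's inequality for odd $k$.

\subsection{A change of variables}
Since $|T|^p$ is not smooth, we cannot expand \eqref{corner} in $D$ directly. We move the zero set of $T+D$ back to that of $T$ instead. With $\partial$ as in \eqref{fields} and $0\leq\lambda\leq1$, put
\[
T_\lambda:=T+\lambda D,\qquad S_\lambda:=\partial T_\lambda=\sum_j(1+\lambda\eta_j)(1+x_j^2),\qquad Q:=T_\lambda^2+S_\lambda,\qquad a:=D/Q.
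\]
We have $S_\lambda\geq\nu_\lambda S_0$, where $\nu_\lambda:=1+\lambda\min_j\eta_j\geq\nu_1\geq1-\max_jw_j$, and this is almost surely positive. The $\lambda$-dependent vector field $-a\partial$ is therefore smooth and of linear growth. It generates diffeomorphisms $\Psi_\lambda$ of $\mathbb{R}^n$, which preserve the hyperplanes $x_i=x_j$. The derivative along the flow is $\mathcal{D}:=\frac{\partial}{\partial\lambda}-a\partial$, and $\mathcal{D}T_\lambda=D-aS_\lambda=aT_\lambda^2$. The divergence of $-a\partial$ with respect to $\mm_n$ is $2saT-\partial a$. Consequently
\begin{equation}\label{flow}
\int|T_\lambda|^p\,\d\mm_n=\int|T|^p\,\mathcal{E}(\lambda)\,\d\mm_n,\qquad\mathcal{E}(\lambda):=\exp\int_0^\lambda P_1\circ\Psi_{\lambda'}\,\d\lambda',\qquad P_1:=paT_\lambda+2saT-\partial a.
\end{equation}

\begin{lem}\label{taylor}
Uniformly in $x\in\mathbb{R}^n$ we have $\E|\mathcal{E}^{(k)}(0)|\leq C_k(\varsigma/n)^k$ and
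\[
\E\,\mathcal{E}(1)=1+\tfrac12\E\,\mathcal{E}''(0)+\tfrac16\E\,\mathcal{E}'''(0)+\OO\big(\varsigma^8n^{-4}\big).
\]
\end{lem}
\begin{proof}
We have $\mathcal{E}^{(k)}=\mathcal{E}\cdot(P_k\circ\Psi_\lambda)$, where $P_{k+1}=\mathcal{D}P_k+P_1P_k$. Consider polynomials in the quantities
\[
t_j:=\frac{\partial^jT}{Q^{(j+1)/2}},\qquad t_j':=\frac{\partial^jT_\lambda}{Q^{(j+1)/2}},\qquad d_j:=\frac{\partial^jD}{Q^{(j+1)/2}},\qquad j\geq0,
\]
graded by their degree in the $d_j$. The operator $Q^{-1/2}\partial$ preserves this class and the degree. The operators $\frac\partial{\partial\lambda}$ and $a\partial=d_0Q^{-1/2}\partial$ preserve the class and raise the degree by one. Hence $P_k$ is a universal polynomial, homogeneous of degree $k$ in the $d_j$. Its coefficients are polynomials of degree at most $k$ in $(s,p)$.

Suppose $\nu_\lambda\geq\frac12$. Since $|\partial^jx_i|\leq C_j(1+x_i^2)^{(j+1)/2}$, the $t_j$ and $t_j'$ are then bounded, and $d_j=\eta\cdot\xi^{(j)}$ with $\|\xi^{(j)}\|\leq C_j$. So $|P_k|\leq C_k(\varsigma\|\eta\|)^k$. At $\lambda=0$ the quantities $t_j,t_j',\xi^{(j)}$ do not depend on $\eta$. Thus $\E\,\mathcal{E}'(0)=0$, and \eqref{dirichlet} gives the first claim.

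On the event $\Omega:=\{\max_jw_j\leq n^{-1/2}\}$ we have $\|\eta\|\leq Cn^{-1/4}$. Hence $\nu_1\geq\frac12$ and $\varsigma\|\eta\|\leq C$. There, Taylor's formula of order seven for $\mathcal{E}(1)$ has remainder $\OO(\varsigma^8\|\eta\|^8)$. By \eqref{dirichlet}, $\E\|\eta\|^8\leq n^4\E\eta_1^8\leq Cn^{-4}$. The terms of orders four to seven contribute $\OO(\varsigma^4n^{-4})$.

The complement of $\Omega$ has probability at most $n\e^{-\sqrt n/2}$, so its contribution to the Taylor coefficients is negligible. It remains to bound $\mathcal{E}(1)$ on it. For all $w$,
\[
|D|\leq2\sqrt{S_0},\qquad|\partial D|\leq2S_0,\qquad|\partial S_\lambda|\leq2\sqrt{S_0}\,S_\lambda,\qquad Q\geq S_\lambda\geq\nu_\lambda S_0.
\]
Together with $\partial a=\partial D/Q-D(2T_\lambda S_\lambda+\partial S_\lambda)/Q^2$ and $T=T_\lambda-\lambda D$, these give $|P_1|\leq C\varsigma/\nu_\lambda$. As $\int_0^1\d\lambda/\nu_\lambda\leq1+\ln(1/\nu_1)$, we get $|\mathcal{E}(1)|\leq(\e/\nu_1)^{C\varsigma}$. Therefore
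\[
\E\big[|\mathcal{E}(1)|;\Omega^c\big]\leq n^2\e^{C\varsigma}\int_{n^{-1/2}}^1(1-w)^{n-2-C\varsigma}\,\d w=\OO(n^{-4}).\qedhere
\]
\end{proof}

\subsection{Extracting the asymptotics}
\begin{proof}[Proof of Proposition \ref{step}]
Put $J_k:=\int|T|^p\,\E\,\mathcal{E}^{(k)}(0)\,\d\mm_n$. By \eqref{corner}, \eqref{flow} and Lemma \ref{taylor},
\begin{equation}\label{J}
\Big(\frac n{n-1}\Big)^pm_{n-1}=m_n+\tfrac12J_2+\tfrac16J_3+\OO\big(\varsigma^8n^{-4}m_*\big),\qquad J_3=\OO\big(\varsigma^3n^{-3}m_*\big).
\end{equation}
We claim that
\begin{align}
J_2&=\frac{n}{(n-1)^2(n+1)}\left[\Big(2sp-\frac{p(p-1)}n\Big)m_n-n\widetilde m\right],\label{J2}\\
J_3&=\frac{-2n^2}{(n-1)^3(n+1)(n+2)}\bigg[\Big(p(4s^2+1-p)-\frac{6sp(p-2)}n+\frac{2p(p-1)(p-2)}{n^2}\Big)m_n\nonumber\\
&\hspace{8cm}-(n^2+2sn-2p+4)\widetilde m\bigg].\label{J3}
\end{align}
For fixed $n$, both sides are holomorphic in $(s,h)$ on the convex domain $\Re h>-\frac12$, $\Re(s-h)>-\frac12$. This is because $\E\,\mathcal{E}^{(k)}(0)$ is a polynomial in $(s,p)$ with bounded coefficients. We may therefore assume that $p$ and $2s-p$ are real and large. With $\psi(T):=|T|^p$, differentiation of \eqref{flow} then gives $J_k=\int\psi^{(k)}(T)\,\E D^k\,\d\mm_n$. Now use \eqref{dirichlet} with
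\[
2\mathsf{h}_2(\bar x)=p_2-T^2/n,\qquad3\mathsf{h}_3(\bar x)=p_3-3Tp_2/n+2T^3/n^2.
\]
We have $T\psi^{(j+1)}=(p-j)\psi^{(j)}$ and $\int\psi''\d\mm_n=\widetilde m$, and by \eqref{ward}
\[
\int\psi''p_2\,\d\mm_n=2sp\,m_n-n\widetilde m,\qquad\int\psi'''p_3\,\d\mm_n=p(4s^2+1-p)m_n-(n^2+2sn+p-2)\widetilde m.
\]
This proves \eqref{J2} and \eqref{J3}.

Comparison of \eqref{J3} with the bound for $J_3$ in \eqref{J} yields $\widetilde m=\OO(\varsigma^3n^{-2}m_*)$. Hence
\[
\Big(\frac n{n-1}\Big)^pm_{n-1}=\left(1+\frac{sp}{n^2}+\frac{6sp-p(p-1)-8ps^2}{6n^3}\right)m_n-\frac{\widetilde m}{6n}+\OO\big(\varsigma^8n^{-4}m_*\big).
\]
Multiply this by
\[
\Big(\frac{n-1}n\Big)^p\Big(\frac{L_n}{L_{n-1}}\Big)^h=1-\frac{sp}{n^2}+\frac{2ps^2-sp}{n^3}+\OO\big(\varsigma^4n^{-4}\big)
\]
and divide by $(4L_n)^h$. The result is \eqref{stepeq}. The bound on $\widetilde m$ also shows that $f_{n-1}(h)-f_n(h)=\OO(\varsigma^3n^{-3}f_n(h_*))$. For real $h$ the product of the ratios $f_{n-1}/f_n$ therefore converges to a positive limit, and \eqref{crude} follows. For complex $h$ we then sum the differences. By \eqref{Gexp}, $\GG_n(s)L_n^h\sim n^{s^2+2h}$, so the limit of $f_n(h)$ is $F(s,h)$.
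\end{proof}

\section{Large $s$-asymptotics of $M_N(h)$}\label{secs}

Put $\omega:=1/(s^2-\frac14)$, $k:=\lfloor s\rfloor$ and
\[
\mathcal{S}:=\big\{h\in\mathbb{C}:\ -2\leq h_*\leq s+\tfrac34,\ |\Im h|\leq H+1\big\}.
\]
We fix a small $\delta>0$ and then take $s$ large, so that in particular $\omega\leq\delta/s$. In Subsections \ref{s1} and \ref{s2} we assume that $N\geq1/(2\delta)$, and we set $\epsilon:=1/L\leq\delta/s$. We write $d:=|\epsilon|+\omega$. Constants that multiply $\delta$ or $d$ do not depend on $\delta$.

\subsection{The Painlev\'e V equation as an integral equation}\label{s1}
For $u>0$ let
\[
\Phi(u):=\E\big[\e^{-u\widehat W}\big],\qquad\vartheta:=u\frac{\d}{\d u},\qquad\sigma:=\vartheta\ln\Phi,\qquad g:=\vartheta\sigma.
\]

\begin{lem}\label{ode}
We have $-u\leq\sigma\leq g\leq0$ and
\begin{equation}\label{odeeq}
\big(1-\omega\vartheta(\vartheta-1)\big)g=\mathcal{R}[\sigma]:=-u\big(1+4\epsilon(2g-\sigma)\big)+\omega\big(6g^2-2\sigma g\big).
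\end{equation}
\end{lem}
\begin{proof}
The function $\ln\Phi$ is convex with slope $-1$ at $0$, so $-u\leq\sigma\leq g$. In the variables $q_j=\ln y_j$,
\[
\frac{(y_i-y_j)^2}{y_i+y_j}=2\,\e^{\frac12(q_i+q_j)}\frac{\sinh^2\frac12(q_j-q_i)}{\cosh\frac12(q_j-q_i)}.
\]
The Bures--Hall density is thus log-concave on $q_1<\dots<q_N$. The function $\exp(-\sum_j\e^{t-q_j})$ is log-concave in $(t,q)$. Marginals of log-concave functions are log-concave \cite{Pr}, so $\ln\Phi(\e^t)$ is concave. That is, $g\leq0$.

Let $\mathsf{v}(z):=z\frac{\d}{\d z}\ln\int\e^{\im zT/2}\,\d\mm_N$ for $z>0$. This function solves the $\sigma$-Painlev\'e V equation
\[
(z\mathsf{v}'')^2=(\mathsf{v}-z\mathsf{v}')^2-L(\mathsf{v}-z\mathsf{v}')+4\mathsf{v}'^2(\mathsf{v}-z\mathsf{v}'+s^2).
\]
See \cite{FW,CM,ABGS}, or \cite[Section 1.3]{BW}, where the equation is written for $u_N=\mathsf{v}+Nz/2$. By Proposition \ref{buresprop}, $\mathsf{v}(z)=2\sigma(u)$ with $u=\omega Lz^2/32$. In particular $\mathsf{v}$ is real analytic, and it is not affine because $\sigma\sim-u$ at $0$. We may thus differentiate the equation and cancel $\mathsf{v}''$, which leaves
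\[
z^2\mathsf{v}'''+z\mathsf{v}''=\tfrac12Lz-z(\mathsf{v}-z\mathsf{v}')+4\mathsf{v}'(\mathsf{v}+s^2)-6z\mathsf{v}'^2.
\]
In the variable $u$ this is \eqref{odeeq}.
\end{proof}

Write $\kappa(x):=(1-\omega x(x-1))^{-1}=(\omega(\alpha-x)(\alpha-1+x))^{-1}$. Formal substitution of $g=\sum_jc_j(-u)^j$ in \eqref{odeeq} gives
\begin{equation}\label{rec}
c_1=1,\qquad c_j=\kappa(j)\bigg[4\epsilon\Big(2-\frac1{j-1}\Big)c_{j-1}+\omega\sum_{i=1}^{j-1}\Big(6-\frac2i\Big)c_ic_{j-i}\bigg].
\end{equation}
We take \eqref{rec} as the definition of $c_1,\dots,c_k$, also for complex $\epsilon$, and put
\[
K(z):=\sum_{j=1}^kc_j\frac{z^j}{j^2}.
\]
Clearly $|c_j|\leq b_j$, where $b_1:=1$ and $b_j:=12d\,\kappa(j)\sum_{i=1}^{j-1}b_ib_{j-i}$. Since $\kappa$ increases on $[1,\alpha)$, induction bounds $b_j$ by $(12d)^{j-1}\kappa(2)\cdots\kappa(j)$ times the $(j-1)$-st Catalan number. Also $\kappa(l)\leq\alpha/(\alpha-l)\leq4k/(k-l+1)$ for $l\leq k$, and $k!/(k-j)!\geq(k/\e)^j$. Hence
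\begin{equation}\label{cj}
|c_j|\leq b_j\leq(Cd)^{j-1},\qquad1\leq j\leq k.
\end{equation}
For $|\epsilon|\leq\delta/s$ it follows that
\begin{equation}\label{Kbound}
|K(z)-z|+|zK'(z)-z|\leq C\delta|z|^2/s,\qquad|z|\leq8s.
\end{equation}

\begin{lem}\label{trunc}
Let $E(u):=\ln\Phi(u)-K(-u)$ and $\mathcal{L}:=(1-\omega\vartheta(\vartheta-1))\vartheta^2$. With $\beta:=(Cd)^{s-1}$ for a suitable absolute constant $C$,
\[
|\vartheta^jE(u)|\leq\beta u^s\quad(u>0,\ 0\leq j\leq3),\qquad\mathcal{L}E(u)=b\,u^{k+1}+\OO\big(\beta u^{s+1}\big)\quad(0<u\leq2),
\]
where $b$ is independent of $u$ and $|b|\leq\beta$.
\end{lem}
\begin{proof}
The positive operator
\[
\mathcal{K}f(u):=\frac1{2s\omega}\left[\int_0^u\Big(\frac tu\Big)^{\alpha-1}f(t)\frac{\d t}t+\int_u^\infty\Big(\frac ut\Big)^\alpha f(t)\frac{\d t}t\right]
\]
is a right inverse of $1-\omega\vartheta(\vartheta-1)$. It satisfies $\mathcal{K}u^x=\kappa(x)u^x$ for $0<x<\alpha$, and $|\vartheta\mathcal{K}f|\leq\alpha\,\mathcal{K}|f|$. By Lemma \ref{ode}, both $g$ and $\mathcal{R}=\mathcal{R}[\sigma]$ are $\OO(u+u^2)$ on $(0,\infty)$. No non-trivial combination of the homogeneous solutions $u^\alpha$ and $u^{1-\alpha}$ has this size. So $g=\mathcal{K}\mathcal{R}$.

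Let $\mathrm{r}_jf$ denote $f$ minus the terms of degree less than $j$ in its formal expansion. We show by induction that $|\mathrm{r}_jg|\leq b_ju^j$ and $|\mathrm{r}_j\sigma|\leq b_ju^j$ for all $u>0$ and $j\leq k$. The case $j=1$ is Lemma \ref{ode}. For $f\in\{g,\sigma\}$, with formal coefficients $[f]_i$, one has
\[
\mathrm{r}_j(fg)=\sum_{i=1}^{j-2}[f]_i(-u)^i\,\mathrm{r}_{j-i}g+(\mathrm{r}_{j-1}f)\,g.
\]
The bounds of order less than $j$ therefore imply
\begin{equation}\label{rR}
|\mathrm{r}_j\mathcal{R}|\leq12d\,u^j\sum_{i=1}^{j-1}b_ib_{j-i}.
\end{equation}
Applying $\mathcal{K}$ gives the bound for $\mathrm{r}_jg$. Integration against $\d u/u$ gives the one for $\mathrm{r}_j\sigma$.

Estimate \eqref{rR} now holds for $j=k+1$ as well. Hence $|\mathrm{r}_{k+1}\mathcal{R}|$ is bounded both by $(Cd)^ku^{k+1}$ and by $(Cd)^{k-1}u^k$, and so by their weighted geometric mean $(Cd)^{s-1}u^s$. We have $\vartheta^2E=\mathcal{K}\,\mathrm{r}_{k+1}\mathcal{R}$ and $\kappa(s)\leq2\alpha$. After enlarging $C$, this proves the first claim for $j=2,3$. The cases $j=0,1$ follow by integration.

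Let $\sigma_*:=\vartheta K(-u)$. Then $\mathcal{L}E$ is the sum of $\mathcal{R}[\sigma]-\mathcal{R}[\sigma_*]$ and the terms of degree greater than $k$ in the polynomial $\mathcal{R}[\sigma_*]$. On $(0,2]$ the difference is $\OO(\beta u^{s+1})$, by the first claim. By \eqref{cj}, the coefficient of $u^j$ in the polynomial has modulus at most $(Cd)^{j-1}$. This gives the second claim.
\end{proof}

\subsection{The Mellin transform}\label{s2}
For $h_*<0$, and also for complex $\epsilon$, define
\begin{equation}\label{calM}
\MM(h;\epsilon):=\frac1{\Gamma(-h)}\int_0^{4s}\e^{K(-u)}u^{-h-1}\,\d u=\frac{\Gamma(h+1)}{2\pi\im}\int_{\mathcal{C}}\e^{K(z)}z^{-h-1}\,\d z,
\end{equation}
where $\mathcal{C}$ starts at $4s\,\e^{-\im\pi}$, encircles the origin once and ends at $4s\,\e^{\im\pi}$. This extends to an entire function of $h$ and $\epsilon$.

\begin{lem}\label{mellin}
For $\epsilon=1/L\leq\delta/s$, the function $(\alpha-h)(M_N(h)-\MM(h;\epsilon))$ extends holomorphically to $\mathcal{S}$ and is $\OO(\e^{-s/2})$ there.
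\end{lem}
\begin{proof}
If $\delta$ is small, then $\beta(4s)^s\leq\e^{-s}$. So \eqref{Kbound} and Lemma \ref{trunc} give $\Phi(u)-\e^{K(-u)}=\OO(\beta u^s)$ on $(0,4s]$. They also give $\Phi(4s)\leq\e^{-2s}$ and $\sigma(4s)\leq-2s$. Since $\sigma$ decreases, $\Phi(u)\leq\e^{-2s}(u/4s)^{-2s}$ for $u\geq4s$. By \eqref{MN} for $h_*<0$, and by continuation for $h_*<s$,
\begin{equation}\label{diff}
M_N(h)-\MM(h;\epsilon)=\frac1{\Gamma(-h)}\left[\int_0^{4s}\big(\Phi(u)-\e^{K(-u)}\big)u^{-h-1}\,\d u+\int_{4s}^\infty\Phi(u)u^{-h-1}\,\d u\right].
\end{equation}
By the reflection formula, $1/\Gamma(-h)$ and $1/((k+1-h)\Gamma(-h))$ are holomorphic and $\OO(s^{h_*+2})$ on $\mathcal{S}$. The second integral in \eqref{diff} is holomorphic and $\OO(\e^{-2s}(4s)^{-h_*})$ on $\mathcal{S}$. For $h_*\leq s-\frac12$ the first is $\OO(\beta(4s)^{s-h_*})$, which proves the bound in that region.

Now let $h_*\geq s-1$. Fix a smooth $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. On $(0,4s]$,
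\[
\Phi(u)-\e^{K(-u)}=\e^{K(-u)}\big(\e^{E(u)}-1\big)=\chi(u)E(u)+\OO\big(\beta u^{s+1}\big).
\]
The error contributes to the first integral a function that is holomorphic and $\OO(\beta(4s)^{s+1-h_*})$ on $\mathcal{S}$. For the main term we integrate by parts four times, first for $h_*<s$, and use Lemma \ref{trunc}:
\[
\omega h^2(\alpha-h)(\alpha-1+h)\int_0^2\chi E\,u^{-h-1}\,\d u=\int_0^2\mathcal{L}(\chi E)\,u^{-h-1}\,\d u=\frac b{k+1-h}+\OO(\beta).
\]
The last error term is holomorphic, with the same bound, for $s-1\leq h_*\leq s+\frac34$. The pole at $k+1$ is cancelled by $1/\Gamma(-h)$. Altogether the function in the lemma is $\OO(s^C\e^{-s})$.
\end{proof}

\subsection{The saddle point}
\begin{lem}\label{saddle}
For complex $|\epsilon|\leq\delta/s$ and $h\in\mathcal{S}$,
\begin{equation}\label{saddleeq}
\frac{\MM(h;\epsilon)}{A(h;\epsilon)}=\e^{h^2/s^2}+\OO\big(s^{-1}\big)\qquad\text{and}\qquad\frac{\MM(h;\epsilon)}{A(h;\epsilon)}=\MM(h;0)+\OO(|\epsilon|).
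\end{equation}
\end{lem}
\begin{proof}
The second estimate follows from the first by Schwarz's lemma in $\epsilon$. We prove the first in three steps.

\emph{Step 1: expansion of $K$ in $\omega$.} Regard $c_j$ in \eqref{rec} as a function of an independent complex variable $\omega$. On the disc $|\omega|\leq\omega_j:=\min\{1/(2j^2),\delta/s\}$ we have $|\kappa(l)|\leq2$ for $l\leq j$, and hence $|c_j|\leq(C\delta/s)^{j-1}$. The actual value of $\omega$ satisfies $\omega/\omega_j=\OO(j^2/s)$. For $j\leq k$, Cauchy's estimate gives
\[
c_j(\omega)-c_j(0)-\omega c_j'(0)=\OO\big(j^4s^{-2}(C\delta/s)^{j-1}\big);
\]
when $\omega>\omega_j/2$ one bounds $c_j(\omega)$ by \eqref{cj}. Let $K_0$ and $K_1$ be the full power series with coefficients $c_j(0)/j^2$ and $c_j'(0)/j^2$. On $|z|\leq8s$ their terms with $j>k$ are exponentially small. Thus $K=K_0+\omega K_1+\OO(1/s)$ there.

Put $z=-u$, $\sigma_i:=\vartheta K_i$, $g_0:=\vartheta\sigma_0$ and $r:=\sqrt{1-8\epsilon z}$. The terms of order zero and one in \eqref{odeeq} are
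\[
r^2\vartheta\sigma_0+4\epsilon z\sigma_0=z,\qquad r^2\vartheta\sigma_1+4\epsilon z\sigma_1=6g_0^2-2\sigma_0g_0+\vartheta(\vartheta-1)g_0.
\]
Each equation has a unique power series solution vanishing at $0$. Using $\vartheta=-\frac{1-r^2}{2r}\frac{\d}{\d r}$, one verifies that
\[
\sigma_0=\frac{1-r}{4\epsilon},\qquad g_0=\frac zr,\qquad K_0=2\sigma_0+\frac1{2\epsilon}\ln(1-2\epsilon\sigma_0).
\]
Likewise the source $6g_0^2-2\sigma_0g_0$ contributes $(1-r)(1-r^2)/(16\epsilon^2r^2)$ to $\sigma_1$. By homogeneity, the source $\vartheta(\vartheta-1)g_0$ contributes $z$ times a fixed function of $\epsilon z$ that is holomorphic near $0$. Therefore, on $|z|\leq8s$,
\begin{equation}\label{KK0}
K(z)-K_0(z)=\omega\,\frac{r-1-\ln r}{8\epsilon^2}+\OO\big(s^{-1}\big)=\OO(1).
\end{equation}

\emph{Step 2: bounded $h$.} Let $h_0\in\frac12+\mathbb{Z}$ be a large constant. Take for $\mathcal{C}$ the unit circle and the two sides of $[-4s,-1]$. On this contour $\e^{K(z)}-\e^z=\OO(s^{-1}|z|^2\e^{-|z|/2})$ by \eqref{Kbound}. Hankel's formula then gives $\MM(h;\epsilon)=1+\OO(1/s)$ for $|h|=h_0$, and the maximum principle extends this to $|h|\leq h_0$. There also $A(h;\epsilon)=1+\OO(1/s)$.

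\emph{Step 3: $|h|\geq h_0$.} At $z_0:=h(1-2\epsilon h)$ we have $r=1-4\epsilon h$ and $\sigma_0=h$. Substitute $z=(1-2\epsilon h)w$ and write
\[
K_0(z)=K_0(z_0)+w-h+Y_0(w),\qquad(K-K_0)(z)=(K-K_0)(z_0)+Y_1(w),\qquad Y:=Y_0+Y_1.
\]
Then $Y_0(h)=Y_0'(h)=0$. For $|w|\leq6s$ we have $|Y_0|\leq C\delta|w-h|^2/s$ and, by \eqref{KK0}, $Y_1=\OO(|w-h|/s)$. Moreover
\[
1+hY_0''(h)=\frac{g_0(z_0)}h=\frac{1-2\epsilon h}{1-4\epsilon h}.
\]
By Hankel's formula,
\begin{equation}\label{hankel}
\MM(h;\epsilon)=\frac{\e^{K(z_0)-h}}{(1-2\epsilon h)^h}\left[1+\frac{\Gamma(h+1)}{2\pi\im}\int\big(\e^{Y(w)}-1\big)\e^ww^{-h-1}\,\d w+\OO(\e^{-s})\right].
\end{equation}
We take the contour to consist of the circle $|w|=|h|$ and two copies of the radial segment that joins it to $-4s/(1-2\epsilon h)$. On the segments $\Gamma(h+1)w^{-h-1}=\OO(1)$ and $(\e^Y-1)\e^w=\OO(s^{-1}|w|^2\e^{-|w|/2})$, so they contribute $\OO(1/s)$.

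Let $j(t)$ be the contribution of the circle with $Y$ replaced by $tY$, where $t$ is complex and $|t|\leq2s/|h|$. Put $w=h\e^{\im\varphi}$. The phase $h(\e^{\im\varphi}-1-\im\varphi)+tY_0$ has real part at most $-c|h|\varphi^2$. The phase divided by $h$, and the amplitude $\e^{tY_1}$, are holomorphic and uniformly bounded near the contour. The amplitude equals $1$ at $\varphi=0$. Laplace's method and Stirling's formula give, uniformly in $t$,
\[
j(t)=\big(1+thY_0''(h)\big)^{-1/2}-1+\OO(1/|h|).
\]
The error is holomorphic in $t$ and vanishes at $t=0$. By Schwarz's lemma it is $\OO(1/s)$ at $t=1$. The bracket in \eqref{hankel} is thus $(1-4\epsilon h)^{1/2}(1-2\epsilon h)^{-1/2}+\OO(1/s)$. Finally, by \eqref{KK0},
\[
K(z_0)=2h+\frac{\ln(1-2\epsilon h)}{2\epsilon}+\frac{h^2}{s^2}+\frac{\ell(4\epsilon h)}{8\epsilon^2(1+s^2)}+\OO\big(s^{-1}\big).
\]
Comparison with \eqref{A} completes the proof.
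\end{proof}

\subsection{Extracting the asymptotics}
\begin{proof}[Proof of Proposition \ref{big}]
Set $\MM(h):=\MM(h;0)$. The last estimate in \eqref{bigeq} is part of Lemma \ref{saddle}. It suffices to find a decomposition
\begin{equation}\label{decomp}
\frac{M_N(h)}{A_N(s,h)}=\MM(h)+\OO\big(L^{-1}\big)+\frac{Z(h)}{\alpha-h},
\end{equation}
with $Z$ holomorphic and $\OO(\e^{-cs})$ on $\mathcal{S}$. Indeed, then $\rho_N=Z(\alpha)$, and $(Z(h)-Z(\alpha))/(\alpha-h)=\OO(\e^{-cs})$ by the maximum principle. For $N\geq1/(2\delta)$, \eqref{decomp} follows from Lemmas \ref{mellin} and \ref{saddle} and from \eqref{Abound}.

Finitely many $N\geq3$ remain. For these, constants may depend on $N$, and $L\asymp s$. Write $y=t\xi$ with $\xi$ in the simplex $\Sigma:=\{\xi_j\geq0,\ \sum_j\xi_j=N\}$. By homogeneity, $Nt$ is independent of $\xi$ and has the Gamma law of shape $L/2$. Let $e_N:=\prod_j\xi_j$ and $e_{N-1}:=\frac1N\sum_j\prod_{i\neq j}\xi_i$. Then \eqref{MN} becomes
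\begin{equation}\label{simplex}
M_N(h)=\Pi(h)\frac{I(h)}{I(0)},\qquad\Pi(h):=\Big(\frac{2N^2}{\omega L}\Big)^h\frac{\Gamma(\frac L2-h)}{\Gamma(\frac L2)},\qquad I(h):=\int_\Sigma e_{N-1}^h\,e_N^{\alpha-h-1}\,\mathcal{B}(\xi)\,\d\xi.
\end{equation}
Split $I=I_{\mathrm{in}}+I_{\mathrm{out}}$ by means of a smooth symmetric cutoff $\chi$ that equals $1$ near $(1,\dots,1)$ and has small support. For $\xi=(1,\dots,1)+\zeta$ with $\sum_j\zeta_j=0$ we have
\[
\ln e_N=-\tfrac12\|\zeta\|^2+\OO(\|\zeta\|^3),\qquad\ln(e_{N-1}/e_N)=\tfrac1N\|\zeta\|^2+\OO(\|\zeta\|^3).
\]
Also $\mathcal{B}$ is the even polynomial $\prod_{i<j}(\zeta_i-\zeta_j)^2$, of degree $N(N-1)$, times a smooth positive function. As $N\geq3$, we have $\Re(s-2h/N)\geq s/4$ on $\mathcal{S}$. Laplace's method in $N-1$ variables therefore gives
\[
I_{\mathrm{in}}(h)=C_N''\,(s-2h/N)^{-(N^2-1)/2}\big(1+\OO(1/s)\big),\qquad h\in\mathcal{S}.
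\]
By Stirling's formula, $\Pi(h)=\e^{h-Nh/s}(1-2h/L)^{(L-1)/2-h}(1+\OO(1/s))$. Since $4h/L=2h/(Ns)+\OO(1/s)$ and $L^2/(8(1+s^2))=N^2/2+\OO(1/s)$, definition \eqref{A} yields
\[
\Pi(h)\Big(1-\frac{2h}{Ns}\Big)^{-(N^2-1)/2}=A_N(s,h)\,\e^{h^2/s^2}\big(1+\OO(1/s)\big).
\]
Thus \eqref{decomp} follows once $(\alpha-h)I_{\mathrm{out}}(h)$ is shown to be holomorphic and $\OO(\e^{-cs})$ on $\mathcal{S}$.

Since $N-1\geq2$, Maclaurin's inequalities give $e_N\leq e_{N-1}\leq1-c$ on the support of $1-\chi$. For $h_*\leq s-\frac12$ the integrand of $I_{\mathrm{out}}$ is therefore $\OO(e_{N-1}^{s-1/2})=\OO(\e^{-cs})$. For $h_*\geq s-1$ put $a:=\alpha-h$, so that $-\frac14\leq\Re a\leq\frac32$. Expanding one factor $e_{N-1}$ and using symmetry,
\[
I_{\mathrm{out}}(h)=\int_\Sigma\xi_1^{a-1}\prod_{j\geq2}\xi_j^a\cdot(1-\chi)\,e_{N-1}^{h-1}\,\mathcal{B}\,\d\xi.
\]
The function $(1-\chi)e_{N-1}^{h-1}\mathcal{B}$ and its Lipschitz constant on $\Sigma$ are $\OO(\e^{-cs})$. Substitute $\xi_j=(N-\xi_1)\xi_j'$ for $j\geq2$ and integrate over $\xi'$ against the integrable weight $\prod_j\xi_j'^{\,a}$. We obtain $\int_0^N\xi_1^{a-1}\Theta(\xi_1;h)\,\d\xi_1$. Here $\Theta$ is holomorphic in $h$, and both $\Theta$ and its Lipschitz constant in $\xi_1\in[0,1]$ are $\OO(\e^{-cs})$. Subtracting $\Theta(0;h)$ on $[0,1]$ gives $I_{\mathrm{out}}=\Theta(0;h)/a+\OO(\e^{-cs})$, with a holomorphic error.
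\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{larges} and Corollary \ref{range}}\label{secproof}

We enlarge $s_0$ so that $(s_0+2)^8\geq n_0$, and write $F_*:=F(s,h_*)$. Let $s\geq s_0$. By \eqref{rho} and \eqref{expand}, $\rho_N$ tends to a limit $\rho_\infty=\OO(\e^{-cs})$ as $N\to\infty$, and
\begin{equation}\label{rhoinf}
\gamma(\alpha)\rho_\infty=\frac{\cc(s+1)}{2\pi},\qquad\gamma(\alpha)(\rho_N-\rho_\infty)=\frac{R_N(s)}2.
\end{equation}
Letting $N\to\infty$ in \eqref{bigeq} gives, for admissible $h$,
\begin{equation}\label{limit}
F(s,h)=\gamma(h)\left[\MM(h)+\frac{\rho_\infty}{\alpha-h}+\OO(\e^{-cs})\right].
\end{equation}
The function $\gamma$ decreases on $(-\frac12,\alpha]$, it satisfies $|\gamma(h)|\leq\gamma(h_*)$, and $\gamma'/\gamma=\OO(\ln s)$ for $|h-\alpha|\leq1$. Also $\rho_N,\rho_\infty>0$. After enlarging $s_0$ again, we thus have
\begin{equation}\label{gam}
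\frac{\gamma(h)-\gamma(\alpha)}{\alpha-h}=\OO\big(s\,\gamma(h_*)\big),\qquad\gamma(h_*)\leq2\min\left\{F_*,\frac{f_N(h_*)}{A_N(s,h_*)}\right\}.
\end{equation}
We also have, for every admissible pair,
\begin{equation}\label{polebound}
\frac{\cc(s+1)}{|\alpha-h|}=\OO(F_*).
\end{equation}
For $s\geq s_0$ this holds because $F_*\geq\gamma(\alpha)\rho_\infty/(\alpha-h_*)$ by \eqref{limit}. For $s\leq s_0$, put $N_1:=\lceil(s_0+2)^8\rceil$. Then $F_*\asymp f_{N_1}(h_*)$ by \eqref{crude}, and \eqref{order} applies.

\begin{proof}[Proof of Theorem \ref{larges}]
Insert \eqref{rhoinf}, the first estimate in \eqref{gam} and $\MM(h)=\e^{h^2/s^2}+\OO(1/s)$ in \eqref{limit}. Then use $(8s^2-2)^h=(8s^2)^h(1+\OO(1/s))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The limit exists by Proposition \ref{step}. By \eqref{Abound}, estimate \eqref{maineq} is equivalent to
\begin{equation}\label{goal}
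\Delta_N:=\frac{f_N(h)}{A_N(s,h)}-F(s,h)-\frac{R_N(s)}{2(\alpha-h)}=\OO\left(\frac1L\,\frac{f_N(h_*)}{A_N(s,h_*)}\right).
\end{equation}

\emph{Case 1: $s\leq s_0$.} For $N\geq N_1$, \eqref{goal} follows from \eqref{crude}, \eqref{expand} and \eqref{polebound}. For $3\leq N\leq N_1$ we have $L\asymp1$, $\GG_N(s)\asymp1$, $|A_N|\asymp1$ and $R_N=\OO(1)$. By \eqref{order}, each of the three terms of $\Delta_N$ is then $\OO(f_N(h_*))$. In both ranges the term containing $R_N$ is by itself within the error.

\emph{Case 2: $s\geq s_0$ and $N\leq2\varsigma^8$.} Subtract \eqref{limit} from $\gamma(h)$ times \eqref{bigeq} and use \eqref{rhoinf}:
\[
\Delta_N=\frac{\gamma(h)-\gamma(\alpha)}{\alpha-h}(\rho_N-\rho_\infty)+\OO\big(\gamma(h_*)(L^{-1}+\e^{-cs})\big).
\]
Here $L$ is at most a fixed power of $s$, so $s\,\e^{-cs}=\OO(1/L)$. Now \eqref{gam} gives \eqref{goal}. It also gives $\Delta_N=\OO(N^{-2}F_*)$.

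\emph{Case 3: $s\geq s_0$ and $N\geq\varsigma^8$.} Here $L\asymp N^2$ and $f_N(h_*)/A_N(s,h_*)\asymp F_*$, so we must show that $\Delta_N=\OO(N^{-2}F_*)$. Let $n\geq\varsigma^8$. By \eqref{gamma}, Proposition \ref{big} at $h-1$, and \eqref{expand},
\[
\frac{2h-1}4f_n(h-1)=(4s^2-1)\gamma(h)M_n(h-1)=(4s^2-1)\gamma(h)\Big(\MM(h-1)+\OO\big(s^2n^{-2}+\e^{-cs}\big)\Big).
\]
Insert this and \eqref{crude} in \eqref{stepeq}. The result is
\[
f_{n-1}(h)-f_n(h)=\lambda_1n^{-3}+\OO\big(n^{-3}F_*\big),
\]
where $\lambda_1=\OO(\varsigma^3F_*)$ does not depend on $n$. Sum over $n>N$, expand $A_N$ and $R_N$ by \eqref{expand}, and use \eqref{polebound}. We obtain
\[
\Delta_N=\lambda_2N^{-2}+\OO\big(N^{-2}F_*\big),\qquad N\geq\varsigma^8,
\]
where $\lambda_2=\lambda_2(s,h)$ does not depend on $N$. The size $N=\lceil\varsigma^8\rceil$ is also covered by Case 2. Hence $\lambda_2=\OO(F_*)$, which proves \eqref{goal} for all $N\geq\varsigma^8$.

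It remains to prove the last assertion of the theorem for $s\geq s_0$. By \eqref{rhoinf} and \eqref{expand}, $R_N(s)$ is $\OO(\e^{-cs}\gamma(\alpha))$ in Case 2 and $\OO(\varsigma^3N^{-2}\e^{-cs}\gamma(\alpha))$ in Case 3. In both cases it is $\OO(\e^{-cs/2}L^{-1}\gamma(h_*))$. By \eqref{gam} we may take $c_H=c/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{range}]
Let $s\leq\sqrt N$. By \eqref{expand} and \eqref{polebound}, Theorem \ref{main} gives $F_N(s,h)=\GG_N(s)L^hF(s,h)(1+\OO(\varsigma^3N^{-2}))$. We have $L^h=(N+s)^{2h}(1+\OO(\varsigma^3N^{-2}))$. Expanding the logarithm in \eqref{Gexp} about $N+s$ gives
\[
\ln\GG_N(s)=s^2\ln(N+s)-\frac{s^4}{12N^2}+\OO\big(\varsigma^3N^{-2}\big).
\]
This proves \eqref{window}. In this range the ratio of the two sides of \eqref{Hughes} is therefore $\exp[(1+o(1))s^3/N+o(1)]$, which tends to $1$ exactly when $s=o(N^{1/3})$.

It remains to show that the ratio tends to infinity when $s\geq\sqrt N$. By \eqref{Gexp}, $\GG_N(s)\geq N^{s^2}(1+s/N)^{s^2/4}$ for large $N$. If $h\geq\frac12$, Jensen's inequality in \eqref{corner} shows that $n^{-2h}m_n$ is non-increasing in $n$. Hence $F_N(s,h)\geq\GG_N(s)N^{2h}F(s,h)$. If $h<\frac12$, the last assertion of Theorem \ref{main} and \eqref{Abound} give $F_N(s,h)\geq c\,(1+2s/N)^{-1/2}\GG_N(s)N^{2h}F(s,h)$. In either case the ratio is at least $c\,(1+s/N)^{s^2/4-1}$, which tends to infinity.
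\end{proof}

\end{document}
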